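\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Sp}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gw}{GW}

\begin{document}

\title[Divisor complements without neck-stretching]{Symplectic homology of smooth divisor complements without neck-stretching}
\author{Claude}
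\date{Autonomous unpublished manuscript}

\begin{abstract}
Diogo and Lisi showed that, under monotonicity assumptions, the symplectic homology of the complement of a smooth divisor is computed by a Morse complex deformed by absolute and relative counts of holomorphic spheres. We give a short proof, over the integers and for general Morse functions. It identifies their complex with an ordinary Floer complex by a triangular PSS map, and obtains the coefficients of the differential as local degrees. One coefficient of the original formula has to be multiplied by a contact order, as we confirm for the complement of a conic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic homology assigns to a Liouville domain a Floer homology group, built from the topology of the domain and the closed Reeb orbits on its boundary \cite{Vi,Se}. It detects closed characteristics and exotic symplectic structures, and for cotangent bundles it recovers the homology of the free loop space \cite{AS}. Its differential counts solutions of Floer's equation, which can rarely be found, so one looks for descriptions in terms of more accessible curves.

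Diogo and Lisi \cite{DL1} found such a description for divisor complements. Let $(X^{2n},\omega)$ be a closed symplectic manifold and $\Sigma\subset X$ a closed symplectic submanifold Poincar\'e dual to $K[\omega]$. Assume that $c_1(TX)=\tau_X[\omega]$ on $\pi_2(X)$, where $\tau_X>K>0$. Then $W=X\setminus\Sigma$ is the interior of a Liouville domain whose boundary $Y$ is a circle bundle over $\Sigma$. In its shortest form, their theorem reads as follows.

\begin{theorem}[Diogo--Lisi]\label{T:main}
The group $SH_*(W;\Z)$ is the homology of a complex consisting of a Morse complex of $W$ and, for each $k\ge1$, a Morse complex of $Y$. Its differential is the Morse differential plus explicit multiples of counts of rigid holomorphic spheres, which either lie in $\Sigma$ or meet $\Sigma$ at a single point. If the Morse functions on $\Sigma$ and $W$ are perfect, these counts are Gromov--Witten invariants of $\Sigma$ and relative Gromov--Witten invariants of $(X,\Sigma)$.
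\end{theorem}

The precise statements are Theorem \ref{T:formula} and Lemma \ref{L:GW}. The original proof occupies \cite{DL1} and \cite{DL2}. It sets up a Morse--Bott complex, stretches the neck along $Y$, and proves transversality for the resulting split cascades. It then solves a nonlinear PDE to match Floer cylinders in $\R\times Y$ with holomorphic curves, and compares the orientations of the two. Later computations, such as \cite{BKK}, also use split cylinders.

The proof given here needs none of these steps, because it never describes a Floer cylinder. We map the complex of Theorem \ref{T:main} to the Floer complex of a non-degenerate Hamiltonian by counting \emph{thimbles}, which are solutions of a Floer equation on $\C$ that meet $\Sigma$ only at the origin. A dimension count shows that they bubble in only three ways. Each bubble contributes the local degree of a map given by monomials, and these degrees are the coefficients of the differential. The resulting chain map is triangular with $\pm1$ on the diagonal, hence an isomorphism.

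\begin{remark}\label{R:correction}
Our formula differs from \cite[Theorem 9.1]{DL1} in one coefficient. There, the relative invariant $n_B$ that counts augmentation planes is multiplied by the contact order $B\bullet\Sigma$. We obtain $(B\bullet\Sigma)^2$. The two agree when $B\bullet\Sigma=1$, as in the example of $T^*S^2$ in \cite{DL1}, and Theorem \ref{T:main} is unaffected. Section \ref{S:conic} shows that the correction is necessary.
\end{remark}

\begin{remark}
Thimbles come from \cite{PSS}. Those with a tangency condition, together with their evaluation map to $Y$, are due to Ganatra and Pomerleano \cite{GP1}; see also \cite{To,PS}. In \cite{GP2} they are shown to give an isomorphism on the first page of the action spectral sequence. Both \cite{GP1} and \cite{GP2} predict that corrections by relative spheres should give a full chain model, and we carry this out in the setting of Theorem \ref{T:main}. The local degrees are analogues of Gathmann's multiplicities \cite{Ga}. Chains of spheres and flow lines are used as in \cite{BC,DL2}, and triangularity as in \cite{AS}.
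\end{remark}

\begin{remark}
We use no result of \cite{DL1,DL2,GP1,GP2}. We take for granted Morse theory, Gromov compactness, and Floer theory for non-degenerate Hamiltonians on Liouville domains \cite{FH,FHS,Se,Vi}. We also quote transversality for simple curves and their jets \cite{CM,MS}, and the gluing theorem for a single node without tangency conditions (Theorem \ref{T:gluing}).
\end{remark}

Part 1 fixes the geometric setup. Part 2 defines the two complexes and the thimbles, and determines their degenerations. Part 3 proves triangularity, computes the local degrees and deduces the formula. Part 4 treats the complement of a conic.

\part{Setup}

\section{The divisor and almost complex structures}

\subsection{Symplectic hyperplane sections}

Put $\kappa=(\tau_X-K)/K>0$, and rescale $\omega$ so that the area of a closed surface is its intersection number with $\Sigma$. For a sphere $v$, let
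\[
c(v)=\langle c_1(TX),v\rangle-v\bullet\Sigma=\kappa\;v\bullet\Sigma .
\]
This is a positive integer if $v$ has positive area. If $v$ lies in $\Sigma$, it is the Chern number of $v$ in $\Sigma$.

We recall the Liouville structure on $W$ (see \cite[Proposition 5]{Gi}). The normal bundle $\pi\colon N\to\Sigma$ has a Hermitian connection whose angular form $\Theta$ satisfies $d\Theta=-\pi^*\omega$. On its unit circle bundle $Y$, the form $\alpha=-\Theta$ is contact, and the Reeb field $R$ generates multiplication by $e^{-2\pi it}$. A closed disk bundle $\U=\{|\xi|\le\rho_0\}\subset N$ is identified with a neighbourhood of $\Sigma$. On $W$ we have $\omega=d\lambda$, and on $\U\setminus\Sigma$ we have $\lambda=\rho\alpha$ with $\rho=e^{-|\xi|^2}$.

The coordinate $r=-\frac1{2\pi}\log(|\xi|/\rho_0)$ identifies $N\setminus\Sigma$ with $\R\times Y$, and $\U\setminus\Sigma$ with $\{r\ge0\}$. Subsets of $W$ such as $\{r<1\}$ are understood to contain $X\setminus\U$.

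\subsection{Almost complex structures}

A compatible almost complex structure on $\Sigma$ lifts, by the connection, to a $\C^*$-invariant one on $N$, with $J\partial_r=R$. A compatible $J$ on $X$ is \emph{admissible} if it is such a lift on $\U$. A holomorphic map $u$ to $\U$ is then a holomorphic map $w=\pi\circ u$ together with a holomorphic section $\xi$ of $w^*N$. Its normal jets at $z=0$ are
\[
j_i(u)=\tfrac1{i!}(\nabla_{\partial_z})^i\xi(0)\in N_{w(0)},
\]
and its \emph{contact order} is the least $k$ with $j_k\neq0$. This is the local intersection number with $\Sigma$.

A curve constrained to have contact order $k$ is \emph{regular} if its linearized operator is onto and $(j_0,\dots,j_{k-1})$ is transverse to zero on the space of nearby unconstrained curves. The constrained space inherits an orientation from the unconstrained one, since $N$ is complex. Spaces of spheres have their usual complex orientations.

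\part{Chain complexes and moduli spaces}

\section{The chain complex}

\subsection{Morse data}

For a Morse--Smale pair, write $W^u(a)$ and $W^s(a)$ for the descending and ascending manifolds of a critical point $a$, and $M(a)$ for its index. Orient each $W^s(a)$, which co-orients $W^u(a)$. Let $P$ be an oriented manifold mapped transversally to the descending manifolds. We write $[P,a]$ for its intersection number with $W^u(a)$ if the dimensions are complementary, and put $[P,a]=0$ otherwise.

The Morse differential is $da=\sum_b[S_b,a]\,b$, where $S_b$ is the boundary of a small disk around $b$ in $W^s(b)$. Counting the ends of a one-dimensional preimage of $W^u(a)$ gives
\begin{equation}\label{E:Stokes}
[\partial P,a]=[P,da],
\end{equation}
provided that this preimage is compact up to breaking of flow lines.

We use the same Morse data as \cite{DL1}. Fix Morse--Smale pairs $(f_\Sigma,Z_\Sigma)$, $(f_Y,Z_Y)$ and $(f_W,Z_W)$. On $\{r\ge0\}$, the function $f_W$ depends only on $r$ and $Z_W=\partial_r$. \emph{On $W$ we always use the reversed pair $(-f_W,-Z_W)$}, so that $W^s(x)$ has compact closure in $X\setminus\U$.

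The field $Z_Y$ projects to $Z_\Sigma$. Over each $p\in\Crit(f_\Sigma)$ there are two critical points of $f_Y$, a fibrewise minimum $\check p$ and a fibrewise maximum $\hat p$. Thus $W^u(\check p)$ is a section of $Y$ over $W^u(p)$, and $W^u(\hat p)$ is its complement in $\pi^{-1}W^u(p)$. Co-orient $W^u(\hat p)$ like $W^u(p)$, and $W^u(\check p)$ by $R$ followed by the co-orientation of $W^u(p)$. Then $[P,\hat p]=[\pi P,p]$. Using \eqref{E:Stokes} and $\partial(S^1\times P)=-S^1\times\partial P$, we find
\begin{equation}\label{E:MorseY}
d\hat p=(dp)^{\wedge},\qquad d\check p=-(dp)^{\vee}+(\text{a combination of the }\hat q).
\end{equation}

The underlying group of the complex is
\[
SC_*=\bigoplus_{x\in\Crit(f_W)}\Z\langle x\rangle\ \oplus\ \bigoplus_{k\ge1}\ \bigoplus_{p\in\Crit(f_\Sigma)}\Z\langle\check p_k,\hat p_k\rangle .
\]
It is graded by $|x|=n-\operatorname{ind}_{f_W}(x)$ and, for $a\in\Crit(f_Y)$, by $|a_k|=M(a)+1-n+2\kappa k$. We call $k$ the \emph{level} of $a_k$, and give $x$ level $0$. Put $f_0=-f_W$ and $f_k=f_Y$ for $k\ge1$, so that the generators of level $k$ are the critical points of $f_k$.

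To treat $W$ and $\Sigma$ together, put $Q_0=W$ and $Q_l=\Sigma$ for $l\ge1$, and write $\hat x_0=x$. Let $\varphi^T$ be the upward flow on $Q_l$, generated by $-Z_W$ or $Z_\Sigma$.

\subsection{Spheres}

A \emph{plane} is a $J$-holomorphic sphere in $X$ on which the preimage of $\Sigma$ is a single point. We call a sphere in $\Sigma$, or a plane, \emph{simple} if it is somewhere injective. For a plane contained in $\U$ we require in addition that its projection be somewhere injective.

For $k>l\ge1$, let $\Sp_{l,k}$ be the space of simple spheres $v$ in $\Sigma$ of area $k-l$, modulo $\C^*$. Let $\Sp_{0,k}$ be the space of simple planes of area $k$ with $v(\infty)\in\Sigma$, modulo $\C^*$. In both cases, $v$ \emph{starts} at $v(0)\in Q_l$ and \emph{ends} at $v(\infty)\in\Sigma$. Fibre products $P\times_{Q_l}\Sp_{l,k}$ are formed using the start, and are mapped to $\Sigma$ by the end. Their orientation involves no ordering convention, because $Q_l$ and $\Sp_{l,k}$ have even dimension.

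Degenerations will be controlled by chains made of three kinds of \emph{links}, each of which has a \emph{weight}.
\begin{enumerate}
\item[(S)] A sphere $v$ in some $\Sp_{l,k}$, other than a plane contained in $\U$. Its weight is $2c(v)-2$. For a sphere in $\Sigma$ we also allow the two marked points to coincide, and the weight is then $2c(v)-4$.
\item[(P)] A pair consisting of a start in $\U\setminus\Sigma$ and its projection as the end. Its weight is $0$.
\item[(F)] A segment of the flow $\varphi^T$, possibly constant or broken. Its weight is $1$.
\end{enumerate}
A \emph{chain to $p$} is a sequence of links, each starting where the previous one ends, and the last ending on $W^u(p)$. We require that its spheres have distinct images and that at most one link be of type (F). The empty chain is a point of $W^u(p)$.

\begin{lemma}\label{L:generic}
For generic admissible $J$, simple spheres are regular, $\Sp_{l,k}$ has dimension $\dim Q_l+2\kappa(k-l)-2$, and its end map is transverse to every $W^u(p)$. The chains to $p$ of total weight $\varpi$ starting in $Q_l$ are covered by countably many manifolds of dimension at most
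\[
\dim Q_l-\codim W^u(p)+\varpi ,
\]
whose start maps are transverse to every $W^s(q)$.
\end{lemma}

\begin{proof}
For simple spheres in $\Sigma$ with distinct images, the universal moduli space over all $J|_\Sigma$ is regular, and evaluation at distinct marked points is a submersion \cite[Sections 3.4 and 6.2--6.3]{MS}. The same holds for simple planes that leave $\U$, by varying $J$ outside $\U$ \cite[Section 6]{CM}.

The pairs (start, end) of links (F) are covered by $\R\times Q_l$ and by the products $W^u(q)\times W^s(q')$ with $M(q)\le M(q')$. So each weight bounds the dimension of a space of links minus the dimension of the manifold in which they start. A matching condition that involves no sphere is transverse, by the Morse--Smale condition and because $\pi$ is a submersion. The Sard--Smale theorem takes care of the other conditions.

Finally, a simple plane in $\U$ is a pair $(w,\xi)$ with $w$ simple. The bundle $w^*N$ has degree $k>0$, so its $H^1$ vanishes and the $k$-jet of a section can be prescribed freely at one point. Hence such planes are regular, and $(w,\xi)\mapsto w$ is a submersion.
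\end{proof}

Fix such a $J$. A \emph{tree} is a genus zero stable map with marked points $z_\pm$, in which the preimage of $\Sigma$ is connected and contains $z_+$. It starts at the image of $z_-$ and ends at the image of $z_+$. Trees arise for the following reason.

\begin{lemma}\label{L:connected}
In a Gromov limit of holomorphic curves that meet $\Sigma$ only at one marked point, the preimage of $\Sigma$ is connected and contains that point.
\end{lemma}

\begin{proof}
Near a connected component $Z$ of the preimage, the limit has positive intersection number with $\Sigma$. Indeed, this number is the sum of the areas of the spheres in $Z$ and the contact orders of the adjacent components. So the approximating curves meet $\Sigma$ in the corresponding region, and $Z$ contains the marked point.
\end{proof}

A \emph{configuration} is either a tree, or a link (F) followed by a tree and possibly preceded by another. All our compactness statements come from the next lemma.

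\begin{lemma}\label{L:count}
Let $P\to Q_l$ be transverse to the start maps of all chains. Suppose that a configuration of area $k-l>0$ starts on the image of $P$ and ends on $W^u(p)$, and that
\[
\Delta:=\dim P+2\kappa(k-l)-\codim W^u(p)\le2 .
\]
Then it contains exactly one non-constant sphere $v$, and $v$ is simple. Either there is no constant component, or $v$ is a plane with $c(v)=1$, attached at its point on $\Sigma$ to a constant component carrying $z_\pm$. If the configuration has no link \textup{(F)}, then $\Delta=2$.
\end{lemma}

\begin{proof}
In each tree, follow the non-constant components on the path from $z_-$ to $z_+$. By connectedness they lie in $\Sigma$, except that the first is a plane if the tree starts in $W$. Replace a plane contained in $\U$ by a link (P) and its projection, which has the same area. Replace every sphere by the simple sphere that it covers. Whenever an image occurs twice, keep one copy and delete what lies between the two.

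The result is a chain, with spheres $v_1,\dots,v_\nu$ say. Let $c=\kappa(k-l)$, and let $\epsilon\in\{0,1\}$ be the number of links (F). Transversality to $P$ gives
\[
0\le\dim P-\codim W^u(p)+\sum_i(2c(v_i)-2)+\epsilon,
\]
that is,
\begin{equation}\label{E:count}
2\nu+2\Big(c-\sum_i c(v_i)\Big)\le\Delta+\epsilon\le3 .
\end{equation}
The two terms on the left are non-negative even integers, not both zero. So their sum is $2$, which proves the last claim. Either $\nu=1$ and $c(v_1)=c$, or $\nu=0$ and $c=1$. In both cases there is one non-constant sphere $v$, and it is simple.

If there is a constant component, then by stability it is unique and carries $z_\pm$ and the node. Then $\nu=0$ and $c(v)=1$. If $v$ lay in $\Sigma$, we could insert it in the chain with coincident marked points. This lowers the weight by $2$ and turns \eqref{E:count} into $4\le3$. So $v$ is a plane.
\end{proof}

\begin{definition}\label{D:counts}
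For critical points $q$ in $Q_l$ and $p$ in $\Sigma$, put
\[
n_{l,k}(q,p)=[W^s(q)\times_{Q_l}\Sp_{l,k},\,p].
\]
Let $n_A(q,p)$ be the contribution of $A\in H_2(\Sigma;\Z)$ when $l\ge1$, and $n_B(x,p)$ that of $B\in H_2(X;\Z)$ when $l=0$ and $q=x$.

Let $\B$ be the space of unparametrized planes with $c=1$. These have area $m=1/\kappa$, so $\B$ is empty unless $m\in\Z$. Let $n_0$ be the degree of the evaluation map $\B\to\Sigma$, and $n_B$ the contribution of the class $B$.
\end{definition}

These numbers are well defined. A sequence counted by $n_{l,k}(q,p)$ subconverges to a tree from some $W^s(q')\subset\overline{W^s(q)}$ to some $W^u(p')\subset\overline{W^u(p)}$. Lemma \ref{L:count} gives $\Delta=2$, so $q'=q$ and $p'=p$. The second alternative in that lemma is impossible, since the tree either lies in $\Sigma$ or starts in $W$. So the count is finite.

Spheres with $c=1$ have minimal area, so they are simple and cannot bubble. Thus $\dim\B=2n-2$, and $\B\to\Sigma$ is proper away from the union $\Sigma_1$ of the spheres in $\Sigma$ with $c=1$. This union is the image of a compact manifold of dimension $2n-4$, so the degree is defined. If $\Sigma$ is disconnected, we take the degree over the component containing the critical point under consideration.

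\section{The Floer complex and thimbles}

\subsection{Hamiltonians}

We need a version of a classical lemma on time independence (compare \cite{SZ}).

\begin{lemma}\label{L:time}
Let $M$ be $\R\times Y$, with a translation-invariant Hermitian metric and connection, or a compact subset of $W$. There is $\epsilon>0$ with the following property. If $v\colon\R\times S^1\to M$ solves
\[
\partial_sv+J\partial_tv=V_s(v)
\]
for vector fields $V_s$, and $|dv|\le\epsilon$ and $|\nabla V_s|\le\epsilon$ along $v$, then $\partial_tv=0$. For $M=\C^n$ it suffices that $dv$ be bounded and $|\nabla V_s|\le1$.
\end{lemma}

\begin{proof}
The bounded section $\zeta=\partial_tv$ satisfies $|\nabla_s\zeta+J\nabla_t\zeta|\le C\epsilon|\zeta|$. For compactly supported $\chi(s)$, integration by parts gives the $L^2$ estimate
\[
\|\chi\nabla_t\zeta\|\le\|(\nabla_s+J\nabla_t)(\chi\zeta)\|+C\epsilon\|\chi\zeta\|,
\]
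where the last term comes from curvature. Each loop $v(s,\cdot)$ lies in a chart, where $\zeta$ has mean zero. Wirtinger's inequality therefore gives $\|\chi\zeta\|\le C\|\chi\nabla_t\zeta\|+C\epsilon\|\chi\zeta\|$. Hence
\[
\|\chi\zeta\|\le C\epsilon\|\chi\zeta\|+C\|\chi'\zeta\| .
\]
By approximation this holds for $\chi=e^{-\epsilon|s|}$, so $\zeta=0$ if $\epsilon$ is small. In $\C^n$ there are no error terms, and we get $2\pi\|\chi\zeta\|\le\|\chi\zeta\|+\|\chi'\zeta\|$.
\end{proof}

Our conventions are $\omega(\cdot,X_H)=dH$ and $\A(\gamma)=\int\gamma^*\lambda-H\,dt$. The input of a Floer cylinder is at $s=+\infty$, and the differential lowers the action.

Fix an integer $L\ge1$. Choose a smooth function $\sigma(r)$ that vanishes for $r\le1$, has small positive derivative on an interval $(1,r_L)$, and equals $L+\frac12$ for $r\ge r_L$. Let $H^0=\int\sigma\,d\rho$, vanishing on $\{r\le1\}$. This is a smooth function on $X$, with $X_{H^0}=\sigma R$. By ``small'' we mean that $\sigma'<\min(1,\epsilon/2)$, for the constant $\epsilon$ of $\R\times Y$, and that $\max H^0<\frac12$. The latter can be achieved because $\int_1^\infty r\,d\rho<\infty$.

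The $1$-periodic orbits of $H^0$ in $W$ fill the sets $C_0=\{r\le1\}$ and $C_k=\{r=b_k\}$, where $\sigma(b_k)=k$ and $1\le k\le L$. Their actions are $\A_0=0$ and $\A_k=k\rho(b_k)-H^0(b_k)$. Since $\sigma\ge k$ beyond $b_k$, we have $0\le k-\A_k\le\max H^0<\frac12$.

Following \cite{CFHW}, perturb $H^0$ to $H_t=H^0+\delta h_t$, where
\[
h_t=\chi_0(r)f_W-\sum_{k=1}^L\chi_k(r)\,f_Y(e^{2\pi ikt}y),\qquad y\in Y.
\]
Here $\chi_k=1$ near $C_k$, and the supports are disjoint and lie in $\{r<r_L\}$. For small $\delta$, each orbit $\gamma$ of $H$ in $W$ is $C^1$-close to an orbit in some $C_k$. Then $e^{2\pi ikt}\gamma(t)$ is an orbit of the autonomous function $H^0-k\rho-\delta f_k$, and it is constant by Lemma \ref{L:time}. So there is one orbit $\gamma_a$ for each generator $a$ of level $k\le L$. It is non-degenerate, because the Hessian of that function is small and non-degenerate, and
\begin{equation}\label{E:action}
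\A(\gamma_a)=\A_k+\delta f_k(a).
\end{equation}

\subsection{Thimbles}

Write $z=e^{-2\pi(s+it)}\in\C$. Let $\beta(s)$ be non-increasing, equal to $1$ for $s\le0$ and to $0$ for $s\ge1$. Consider the equation
\begin{equation}\label{E:thimble}
\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0,\qquad u\colon\C\to X .
\end{equation}
The \emph{model data} are $J_{s,t}=J$ and $H_{s,t}=\beta(s)H^0+\delta\beta(s+1)h_t$. We allow small perturbations of these in the region $s<0$, $r<r_L$, such that for $s\le-1$ we have $H_{s,t}=H_t$ and $J_{s,t}=J_t$ is independent of $s$. Solutions are $J$-holomorphic near $z=0$.

\begin{definition}
For $0\le k\le L$, a \emph{thimble of order $k$} is a solution $u$ of \eqref{E:thimble} with $u(\C\setminus0)\subset W$ and contact order $k$ at $0$, which converges to an orbit $\gamma\subset W$ as $s\to-\infty$. Denote the space of these by $\M_k(\gamma)$. Put $\ev(u)=u(0)\in W$ if $k=0$, and $\ev(u)=j_k(u)/|j_k(u)|\in Y$ if $k\ge1$.
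\end{definition}

As $s\to+\infty$, the integral of $\lambda$ over $u(s,\cdot)$ tends to $k$. Since $\beta'H^0\le0$, the energy $E(u)=\int|\partial_su|^2$ satisfies
\begin{equation}\label{E:energy}
E(u)\le k-\A(\gamma)+O(\delta).
\end{equation}
In particular, $\gamma$ has level at most $k$.

\begin{lemma}\label{L:barrier}
Every thimble satisfies $r\circ u\le r_L+(L+\frac12)\max(s,0)$. Floer cylinders in $W$ lie in $\{r\le r_L\}$.
\end{lemma}

\begin{proof}
Where $r\circ u\ge r_L$, the map $w=\pi\circ u$ is holomorphic and
\begin{equation}\label{E:radial}
\partial_sr=\alpha(\partial_tu)-(L+\tfrac12)\beta,\qquad\partial_tr=-\alpha(\partial_su).
\end{equation}
So the function $r\circ u-(L+\frac12)\int_0^s(1-\beta)$ has Laplacian $|\partial_sw|^2\ge0$ wherever it exceeds $r_L$. It is less than $r_L$ for $s\ll0$. It is also less than $r_L$ for $s\gg0$, where $r\circ u\le ks+O(1)$. By the maximum principle it never exceeds $r_L$. For cylinders, take $\beta=1$.
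\end{proof}

Choose $J_t$ generically, and let $(CF_*(H),\partial_F)$ be the Floer complex of $H$ in $W$. By the lemma, this is the complex of a Hamiltonian of slope $L+\frac12$ on the completion of $W$. Thus
\[
SH_*(W)=\varinjlim_LHF_*(H).
\]
As usual, the continuation map from a smaller slope $l+\frac12$ is induced by the inclusion of the orbits of level at most $l$ \cite{Vi,Se}.

The Conley--Zehnder grading is characterized by the property that \eqref{E:thimble} has index $n+2(\kappa+1)\,u\bullet\Sigma-|\gamma|$ at any map $u$ asymptotic to $\gamma$. This is consistent by monotonicity, and it gives
\begin{equation}\label{E:dim}
\dim\M_k(\gamma)=n+2\kappa k-|\gamma| .
\end{equation}
We use coherent orientations \cite{FH}, with the convention that the face of $\M_k(\gamma)$ formed by Floer breaking is $\sum_{\gamma'}\langle\partial_F\gamma',\gamma\rangle\M_k(\gamma')$.

Every thimble maps some point with $-1<s<0$ into $\{r<r_L\}$. Otherwise $r\circ u=r_L$ on this annulus. Then $w$ is constant there, and \eqref{E:radial} gives a loop in a fibre with winding number $L+\frac12$. So $H_{s,t}$ can be varied freely along an open subset of every thimble. The standard argument (see \cite[Section 6]{CM} for the jets) shows that the universal moduli space is regular and that $\ev$ is a submersion on it.

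We therefore choose the perturbation so that all thimbles are regular and their evaluation maps are transverse to the descending manifolds, to the start maps of chains, and in the countably many fibre products below.

\subsection{Degenerations}

For $k>l\ge0$, let
\[
\PP_{l,k}(\gamma)=\big([0,\infty)\times\M_l(\gamma)\big)\times_{Q_l}\Sp_{l,k}
\]
be the space of triples $(T,u,v)$ with $\varphi^T(u(0))=v(0)$. The three cases below are numbered like the terms of the differential in \cite{DL1}.

\begin{proposition}\label{P:cases}
Thimbles of order $0$ do not bubble. Let $k\ge1$, and suppose that $\Delta=\dim\M_k(\gamma)-\codim W^u(p)\le2$.
\begin{enumerate}[\upshape(a)]
\item If a sequence in $\M_k(\gamma)$ with $u(0)\in W^u(p)$ develops a sphere bubble, then $\Delta=2$, nothing breaks, and the limit is one of the following.
\begin{description}
\item[Case 1] A pair $(u,v)\in\M_l(\gamma)\times_\Sigma\Sp_{l,k}$ with $l\ge1$ and $v(\infty)\in W^u(p)$.
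\item[Case 2] A pair $(u,v)\in\M_l(\gamma)\times_\Sigma\B$ with $l=k-m\ge1$ and $u(0)\in W^u(p)$. The marked point lies on a constant component between $u$ and $v$.
\item[Case 3] A pair $(u,v)\in\M_0(\gamma)\times_W\Sp_{0,k}$ with $v(\infty)\in W^u(p)$. Here we put $l=0$.
\end{description}
There are finitely many such pairs.
\item In a sequence in $\PP_{l,k}(\gamma)$ with $v(\infty)\in W^u(p)$, the thimbles do not bubble and the spheres subconverge in $\Sp_{l,k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:barrier}, thimbles map each set $\{|z|\ge\eta\}$, $\eta>0$, into a fixed compact subset of the exact manifold $W$. So a limit of thimbles of order $k$ consists of Floer cylinders in $W$, a thimble $u\in\M_l(\gamma')$, and possibly a stable map of area $k-l$ attached at $0$. In particular there is no bubble if $k=0$. By Lemma \ref{L:connected}, the stable map is a tree.

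In (a), this tree ends on some $W^u(p')\subset\overline{W^u(p)}$. Apply Lemma \ref{L:count} to $P=\M_l(\gamma')$ and $p'$. By \eqref{E:dim}, it gives
\[
\Delta-(|\gamma'|-|\gamma|)-(M(p)-M(p'))=2 .
\]
So $\Delta=2$ and nothing breaks. The two alternatives of that lemma give the three cases.

In (b), the points $v(0)$ stay in a compact subset of $Q_l$, because $\varphi^T$ moves inwards on $W$. Apply Lemma \ref{L:count} to the configuration formed by the bubbles of the thimble and the limits of the flow line and of $v$. Its only non-constant sphere must belong to the limit of $v$. This limit lies in $\Sigma$ or starts in $W$, so it has no constant component.

The pairs in Cases 1 and 3 form a zero-dimensional manifold, which is compact by (b) with $T=0$. In Case 2 there are finitely many $u$, by (a) with $\Delta=0$. By transversality, each $u(0)$ avoids $\Sigma_1$ and is a regular value of $\B\to\Sigma$. This proves finiteness.
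\end{proof}

The last step also shows that, when $\Delta=2$,
\begin{equation}\label{E:case2}
[\M_{k-m}(\gamma)\times_\Sigma\B,\,p]=n_0\,[\M_{k-m}(\gamma),\hat p].
\end{equation}

\part{The comparison map}

\section{Thimbles of low energy}

\begin{proposition}\label{P:triangular}
Let $\delta$, and then the perturbation of the model data, be sufficiently small. Let $a$ and $b$ be generators of level $k$. If some $u\in\M_k(\gamma_b)$ has $\ev(u)\in W^u(a)$, then $f_k(b)<f_k(a)$ or $b=a$. For $b=a$ there is exactly one such $u$, and it is transversally cut out. In particular $|\gamma_a|=|a|$.
\end{proposition}

\begin{proof}
We use the model data until the last step. Let $k\ge1$, and let $\tau(s)$ solve $\tau'=k-\beta(s)\sigma(b_k+\tau)$, with $\tau=0$ for $s\le0$. If $u$ has image in $\U$, untwist it by putting
\[
\bar u=e^{2\pi(\tau(s)+ikt)}\,u .
\]
For $s\ge1$ this is a positive constant times $z^{-k}u$. So $\bar u$ extends to a map $\C\to\R\times Y$, and the $Y$-component of $\bar u(0)$ is $\ev(u)$. If $\delta=0$, or if $\bar u$ stays near $C_k$, then $\partial_s\bar u+J\partial_t\bar u=V_s(\bar u)$ with
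\begin{equation}\label{E:V}
V_s=\beta(s)\big(\sigma(b_k+\tau)-\sigma(r+\tau)\big)\partial_r+\delta\beta(s+1)\nabla f_k .
\end{equation}
Along integral curves of $V_s$, the function $|r-b_k|$ is non-increasing and $f_k$ is non-decreasing. For $k=0$, put $\bar u=u$. Near $C_0$ we then have $V_s=-\beta(s)\sigma\partial_r+\delta\beta(s+1)\nabla f_0$, and $f_0$ is again non-decreasing along integral curves.

\emph{Step 1: as $\delta\to0$, the maps $\bar u$ are defined, and $|d\bar u|$ and the distance from $\bar u$ to $C_k$ tend to $0$ uniformly.} Take a sequence $u_\delta$ of thimbles of order $k$, asymptotic to orbits of level $k$, with $\delta\to0$. By \eqref{E:energy} their energy is less than $1$, so nothing bubbles and the derivatives are uniformly bounded. A subsequence converges locally to a solution $u$ for $\delta=0$. This meets $\Sigma$ only at $0$, with order $k$.

If $k=0$, then $E(u)=0$, so $u$ is a constant in $C_0$. Let $k\ge1$. For $s\le-1$, the action of $u(s,\cdot)$ lies in $[\A_k,k]$. So along some sequence $s_i\to-\infty$, these loops converge to an orbit in $C_k$.

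Let $\lambda_0$ equal $\lambda$ outside $\U$ and $\chi(r)\alpha$ on $\U\setminus\Sigma$, where $\chi=\rho$ near $0$, $\chi'>0$ on $[0,1)$, and $\chi$ is constant on $[1,\infty)$. The form $d\lambda_0$ tames $J$ on $\{r<1\}$, where $u$ is holomorphic. It is a positive multiple of $\pi^*\omega$ on $\{r\ge1\}$, where $\pi\circ u$ is holomorphic. So $u^*d\lambda_0\ge0$, and by Stokes's theorem its integral is $\chi(1)(k-k)=0$. Hence $u$ is locally constant on the preimage of $\{r<1\}$, which must be empty since $\C$ is connected. It follows that $\pi\circ u$ is constant.

Thus $\bar u$ maps to a fibre $\R\times S^1$, and lifts to $\C$. By Lemma \ref{L:time} it is an integral curve of $V_s$. Since $|r-b_k|\to0$ along $s_i$, it is a constant in $C_k$.

This proves the claim on compact subsets of $\C$, for all $k$. It also shows that the action of $u_\delta(-1,\cdot)$ tends to $\A_k$, so the energy of $u_\delta$ on $\{s\le-1\}$ tends to $0$. Any sequence of translates towards $-\infty$ therefore subconverges to a trivial cylinder of action $\A_k$, which lies in $C_k$. The claim follows.

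\emph{Step 2: the solutions.} For small $\delta$, Step 1 and Lemma \ref{L:time} show that $\bar u$ is an integral curve of $V_s$ issuing from $b$. For $k\ge1$ it lies in $C_k$. Hence $f_k(b)\le f_k(\ev u)$, with equality only if $\bar u$ is constant. If $\ev(u)\in\overline{W^u(a)}$, then $f_k(\ev u)\le f_k(a)$, with equality only if $\ev(u)=a$. So either $f_k(b)<f_k(a)$, or $b=a$ and $\bar u$ is the constant $a$. This constant does define a thimble.

\emph{Step 3: regularity.} Untwisting identifies the kernel and the index of the linearized problem at this thimble with those of $\partial_s+J\partial_t-\nabla V_s$ at the constant map. By Lemma \ref{L:time} for $\C^n$, the elements of the kernel are independent of $t$. Solving the resulting ODE, we see that evaluation maps the kernel isomorphically onto the positive eigenspace of the Hessian of $f_k$ at $a$. The dimension of this space is also the index, by the usual formula for a constant orbit with small Hessian. So the thimble is regular. The eigenspace is complementary to $T_aW^u(a)$, which gives transversality. Comparing with \eqref{E:dim} gives $|\gamma_a|=|a|$.

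\emph{Step 4: perturbation.} Let the perturbation tend to $0$. Thimbles as in the statement subconverge to a broken Floer cylinder attached to a model thimble $u\in\M_k(\gamma_{b'})$ with $\ev(u)\in\overline{W^u(a)}$. By \eqref{E:action} and \eqref{E:energy}, $b'$ has level $k$ and $f_k(b)\le f_k(b')$, with equality only if nothing breaks. So either $f_k(b)<f_k(a)$, or $b=a$ and the limit is the regular solution of Step 3. That solution persists uniquely.
\end{proof}

\section{Multiplicities of sphere bubbles}

We use the following form of the gluing theorem. It is proved for spheres in \cite[Chapter 10]{MS}, and in terms of charts, for closed curves and for Floer trajectories, in \cite[Appendices B and C]{Pa}. The construction takes place at the node, where our equation is unperturbed, and does not depend on the number of cylindrical ends.

\begin{theorem}\label{T:gluing}
Let $u_0$ solve \eqref{E:thimble} with a non-degenerate limit, and let $v_0$ be a somewhere injective sphere with $v_0(0)=u_0(0)$. Suppose that both linearized operators are onto and that the two evaluation maps at $0$ are transverse. Let $P$ be the manifold of nearby pairs $\mathbf c=(u,v)$ with $u(0)=v(0)$, where $v$ lies in a suitable slice for the M\"obius transformations fixing $0$. Then, for small $a,\mu\in\C$, there is a continuous family of solutions
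\[
u_{\mathbf c,a,\mu}\colon\{(z,y)\in\C\times\CP^1:(z-a)y=\mu\}\longrightarrow X,\qquad u_{\mathbf c,0,0}=\mathbf c,
\]
which parametrizes homeomorphically a neighbourhood of $(u_0,v_0)$ in the Gromov compactification. For $\mu\ne0$ these solve \eqref{E:thimble} as functions of $z$, and the parametrization preserves orientations.
\end{theorem}

Suppose that $\Delta=2$ in Proposition \ref{P:cases}. Then $\M=\{u\in\M_k(\gamma):u(0)\in W^u(p)\}$ is an oriented surface. The section $W^u(\check p)$ trivializes $N$ over $W^u(p)$, so $j_k$ becomes a function
\[
j\colon\M\to\C^*,
\]
and $\ev(u)\in W^u(\check p)$ exactly when $j(u)>0$. Each pair $\mathbf c_0$ in Proposition \ref{P:cases}(a) has a sign, namely its contribution to the intersection number of the relevant fibre product with $W^u(p)$.

\begin{proposition}\label{P:mult}
We have $j\to\infty$ along every sequence in $\M$ converging to $\mathbf c_0$. For a large regular value $\Lambda$, the signed number of solutions of $j=\Lambda$ near $\mathbf c_0$ is the sign of $\mathbf c_0$ multiplied by $k-l$ in Cases 1 and 3, and by $m^2$ in Case 2.
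\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} Forget the marked point and the contact conditions. Theorem \ref{T:gluing} applies, because the remaining equations are part of a transverse system. In Case 1 this uses that $v_0^*N$ has positive degree $k-l$. Thus $v_0$ is regular in $X$, and the spheres in $\Sigma$ are cut out transversally among nearby spheres in $X$ by $j_0=\dots=j_{k-l}=0$ at the node.

Parametrize $v_0$ so that the node is at $y=0$ and, in Cases 1 and 3, the marked point is at $y=1$. Put $x=z-a$, so that the glued domain is $xy=\mu$. Let $(x_0,y_0)$ be the coordinates of the point $z=0$. Then $a=-x_0$ and $\mu=x_0y_0$, and we use $(\mathbf c,x_0,y_0)$ as parameters. This change is holomorphic, so it preserves orientations. Convergence to $\mathbf c_0$ with its marked point means convergence to
\[
o=(\mathbf c_0,0,1)\ \text{ in Cases 1 and 3},\qquad o=(\mathbf c_0,0,0)\ \text{ in Case 2}.
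\]
A \emph{unit} will mean a continuous function of the parameters that does not vanish at $o$.

Extend the trivialization of $N$ to a neighbourhood in $\Sigma$ of the image of the marked point. Let $D$ be a local defining map of the co-oriented manifold $W^u(p)$, evaluated at the projection of that image. We will find continuous maps $F$, with values in $\C^k$, and
\[
G=x_0^{k-l}\cdot\text{unit},
\]
with two properties where $x_0y_0\ne0$. First, $F$ is obtained from $(j_0,\dots,j_{k-1})$ by a continuous invertible complex matrix. Second, $G=1/j$ on $\{F=0\}$. These give the first assertion, and reduce the second to computing the local degree of $(D,F,G)$ at $o$.

\emph{Step 2: Case 3.} Let $F$ consist of the first $k$ normal jets at the marked point, taken in the coordinate $y$. The next jet in this coordinate is a unit. Since $dy/dz=-y_0/x_0$ at the marked point, we have $j=x_0^{-k}\cdot\text{unit}$ on $\{F=0\}$.

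\emph{Step 3: a holomorphic frame.} In the other cases, let $C$ be the part of the domain where $|x|\le\eta$ (Case 1) or $|x|,|y|\le\eta$ (Case 2), for a small fixed $\eta$. It is mapped to $\U$, by $(w,\xi)$ say. Consider the line bundle $w^*N$ on $C$, twisted in Case 1 by $-(k-l)$ times the point $y=\infty$. We claim that it has a holomorphic frame $\mathbf e$ depending continuously on all parameters, including at $\mu=0$.

The bundle is topologically trivial on the nodal curve. So it has a continuous family of smooth frames $\mathbf e_0$, which near the node are pulled back from a fixed local frame of $N$. Write $\bar\partial\mathbf e_0=\theta\,\mathbf e_0$. For $\mu\ne0$, put $\mathbf e=e^{-\Gamma}\mathbf e_0$, where
\[
\Gamma(x)=\frac1{2\pi i}\int_C\frac{dx'\wedge\theta}{x'-x}
\]
solves $\bar\partial\Gamma=\theta$. We must show that $\Gamma$ extends continuously to $\mu=0$.

On the neck, $dw$ and hence $\theta$ are $O(|x|^{1/2}+|y|^{1/2})$ in the cylindrical metric, by the decay estimate for long cylinders of small energy \cite[Lemma 4.7.3]{MS}. In that metric, the kernel $d\log x'/(1-x/x')$ is bounded apart from an integrable pole. So the integral over $\{|x'|,|y'|\le\varepsilon\}$ is uniformly $O(\varepsilon^{1/2})$. The integral over $\{|x'|\ge\varepsilon\}$ is continuous in $x$ and the parameters. The integral over $\{|y'|\ge\varepsilon\}$ is continuous in $y$ and the parameters, since the kernel equals $d(1/y')/(1/y'-1/y)$. Letting $\varepsilon\to0$ proves the claim.

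\emph{Step 4: Cases 1 and 2.} Expand
\[
\psi=\xi/\mathbf e=\sum_{i\ge0}\psi_ix^i+\sum_{i\ge1}\psi_{-i}y^i .
\]
By Cauchy's formula, the coefficients are continuous in the parameters and are $O(\eta^{-|i|})$. For $\mu=0$ they are the Taylor coefficients on the two branches. Thus $\psi_l$ is a unit. In Case 1, $\psi_i=0$ for $i<l-k$. In Case 2, $\psi_{-m}$ is a unit. Put
\[
I=\{l-k,\dots,l-1\}\ \text{ in Case 1},\qquad I=\{1-m,\dots,l-1\}\ \text{ in Case 2}.
\]
These sets have $k$ and $k-1$ elements respectively.

Write $t_i=x_0^i$ for $i\ge0$ and $t_i=y_0^{-i}$ for $i<0$. For a polynomial $g$, let $\langle g\rangle$ be the value of $g(x\partial_x)\psi$ at the marked point. Then
\begin{equation}\label{E:moments}
\langle g\rangle=\sum_{i\in\Z}g(i)\psi_it_i=\sum_{i\in I}g(i)\psi_it_i+U_g\,x_0^l+V_g\,y_0^m ,
\end{equation}
where $U_g$ and $V_g$ are continuous and $U_g(o)=g(l)\psi_l(o)$. The last term is absent in Case 1, and $V_g(o)=g(-m)\psi_{-m}(o)$ in Case 2.

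The first $k$ jets are related by an invertible complex matrix to the values of $\langle g\rangle$ on a basis of the polynomials of degree less than $k$. When these vanish, a monic $g$ of degree $k$ gives $\langle g\rangle=x_0^kj\cdot\text{unit}$. Let $g_i$, for $i\in I$, be the Lagrange interpolation polynomials of $I$. Let $g_*(T)=\prod_{i\in I}(T-i)$, and put $U=U_{g_*}$ and $V=V_{g_*}$.

In Case 1 the $g_i$ form a basis, and we take
\[
F_i=\langle g_i\rangle/t_i=\psi_i+O(x_0),\qquad i\in I .
\]
The polynomial $g_*$ has degree $k$, and $\langle g_*\rangle=Ux_0^l$ with $U$ a unit. So $1/j=x_0^{k-l}\cdot\text{unit}$ on $\{F=0\}$.

In Case 2 the $g_i$ and $g_*$ form a basis, and $U$ and $V$ are units. One component of $F$ is
\[
F_*=\langle g_*\rangle=Ux_0^l+Vy_0^m .
\]
Subtract a multiple of $F_*$ from $\langle g_i\rangle$, so as to remove the term $V_{g_i}y_0^m$ if $i\ge0$ and the term $U_{g_i}x_0^l$ if $i<0$. Dividing by $t_i$ gives the other components,
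\[
F_i=\psi_i+O(|x_0|+|y_0|),\qquad i\in I .
\]
For $g=(T+m)g_*$, the function $U_g$ is a unit and $V_g(o)=0$. On $\{F_*=0\}$ we therefore have
\[
\langle g\rangle=(U_g-V_gU/V)\,x_0^l=x_0^l\cdot\text{unit}.
\]
So again $1/j=x_0^{k-l}\cdot\text{unit}$ on $\{F=0\}$.

\emph{Step 5: the degree.} In every case, a solution of $(D,F,G)=(0,0,1/\Lambda)$ near $o$ has $x_0y_0\neq0$. It has contact order $k$ at $0$ and total intersection number $k$ with $\Sigma$, so it belongs to $\M$.

In Cases 1 and 3, $G$ vanishes exactly on $\{x_0=0\}$, the space of nodal curves with a marked point on the sphere. There, up to an invertible complex matrix, $F=0$ imposes the conditions $u\in\M_l(\gamma)$ and $v\in\Sp_{l,k}$. So the restriction of $(D,F)$ has an isolated zero whose degree is the sign of $\mathbf c_0$. Without creating zeros, we can deform $(D,F)$ to be independent of $x_0$, and the unit in $G$ to a constant. The total degree is then this sign times the degree $k-l$ of $x_0\mapsto x_0^{k-l}$.

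In Case 2, $(F_*,G)$ vanishes exactly on $\{x_0=y_0=0\}$. There the equations $F_i=0$ impose $u\in\M_l(\gamma)$ and $v\in\B$. We argue as before, and also deform $U$ to $0$, which creates no zeros. The total degree is the sign of $\mathbf c_0$ times the degree $m^2$ of $(x_0,y_0)\mapsto(y_0^m,x_0^m)$.
\end{proof}

\section{A formula for the differential}

\begin{theorem}\label{T:formula}
Let $J$ be generic and admissible. Define $\partial$ on $SC_*$ by $\partial x=dx$, $\partial\hat p_k=(d\hat p)_k$ and
\begin{align*}
\partial\check p_k=(d\check p)_k
&+\sum_{0<A\bullet\Sigma<k}\ \sum_q\,(A\bullet\Sigma)\,n_A(q,p)\;\hat q_{k-A\bullet\Sigma}\\
&+\sum_{c(B)=1,\ B\bullet\Sigma<k}(B\bullet\Sigma)^2\,n_B\;\hat p_{k-B\bullet\Sigma}
\ +\ k\sum_{B\bullet\Sigma=k}\ \sum_x n_B(x,p)\;x ,
\end{align*}
where $A$ and $B$ range over spherical classes in $\Sigma$ and $X$. Then $\partial^2=0$. The subcomplex $SC_*^{\le L}$ of levels at most $L$ is isomorphic to the Floer complex of a Hamiltonian of slope $L+\frac12$, and
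\[
H_*(SC,\partial)\cong SH_*(W;\Z).
\]
The terms involving $n_B$ vanish if $W$ is Weinstein, $n\ge3$ and the minimal Chern number of $\Sigma$ is at least $2$.
\end{theorem}

\begin{proof}
For a generator $a$ of level $k\le L$, and for $p\in\Crit(f_\Sigma)$, put
\[
\Psi(a)=\sum_\gamma[\M_k(\gamma),a]\,\gamma,\qquad
\Xi_k(p)=\sum_{0\le l<k}(k-l)\sum_\gamma[\PP_{l,k}(\gamma),p]\,\gamma .
\]
These counts are finite by Proposition \ref{P:cases}. Define $\Phi\colon SC_*^{\le L}\to CF_*(H)$ by
\[
\Phi(\hat q_l)=\Psi(\hat q_l)\quad(l\ge0),\qquad\Phi(\check p_k)=\Psi(\check p_k)+\Xi_k(p).
\]
By \eqref{E:energy}, $\Psi$ does not raise the level, and $\Xi_k$ takes values in levels below $k$. Order the generators by level and then by the value of $f_k$. By Proposition \ref{P:triangular}, $\Phi$ is triangular with $\pm1$ on the diagonal, so it is an isomorphism of graded groups. We show that $\partial_F\Phi=\Phi\partial$, by three applications of \eqref{E:Stokes}.

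First, one-dimensional spaces of thimbles with $u(0)\in W^u(q)$ do not bubble, by Proposition \ref{P:cases}. With \eqref{E:MorseY}, this gives $\partial_F\Psi(\hat q_l)=\Psi(d\hat q_l)$.

Second, apply \eqref{E:Stokes} to $\check p$ and $\{u\in\M_k(\gamma):|j_k(u)|\le\Lambda\}$, for a large generic $\Lambda$. By Proposition \ref{P:mult}, this truncation removes all bubbling. The new boundary meets $W^u(\check p)$ at the solutions of $j=\Lambda$. These lie near the limits of Proposition \ref{P:cases}(a), since $j$ is bounded along sequences that do not bubble. The outward direction followed by $R$ is a negative basis of a fibre of $N$, so they contribute with the opposite of their sign in Proposition \ref{P:mult}. Using \eqref{E:case2}, we obtain
\begin{equation}\label{E:first}
\partial_F\Psi(\check p_k)-\Omega-m^2n_0\,\Psi(\hat p_{k-m})=\Psi(d\check p_k),
\end{equation}
where the term with $n_0$ is present only if $k>m$, and
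\[
\Omega=\sum_{0\le l<k}(k-l)\sum_\gamma[\M_l(\gamma)\times_{Q_l}\Sp_{l,k},\,p]\,\gamma .
\]

Third, apply \eqref{E:Stokes} to $p$ and $\PP_{l,k}(\gamma)$. By Proposition \ref{P:cases}(b), the relevant faces are $T=0$, Floer breaking and $T=\infty$. The first two have a minus sign, since $T$ is the first coordinate. The flow carries a small disk transverse to $W^u(q)$ to $W^s(q)$, so the last face is $\sum_q[\M_l(\gamma),q]\;W^s(q)\times_{Q_l}\Sp_{l,k}$. Summing with weights $k-l$ gives
\begin{equation}\label{E:second}
-\Omega-\partial_F\Xi_k(p)+\sum_{0\le l<k}\sum_q(k-l)\,n_{l,k}(q,p)\,\Psi(\hat q_l)=\Xi_k(dp).
\end{equation}

By \eqref{E:MorseY}, we have $\Phi(d\check p_k)=\Psi(d\check p_k)-\Xi_k(dp)$. Subtracting \eqref{E:second} from \eqref{E:first} therefore yields
\[
\partial_F\Phi(\check p_k)=\Phi\Big(d\check p_k+m^2n_0\,\hat p_{k-m}+\sum_{0\le l<k}\sum_q(k-l)\,n_{l,k}(q,p)\,\hat q_l\Big)=\Phi(\partial\check p_k).
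\]
Since $\Phi$ is invertible and $L$ is arbitrary, $\partial^2=0$ and $\Phi$ is an isomorphism of complexes.

Now fix a degree $i$. Since $\kappa>0$, all generators of sufficiently high level have degree greater than $i+1$. So for large $L$ we have $H_i(SC)=H_i(SC^{\le L})$, and the continuation maps to larger slopes are isomorphisms on $HF_i$. Hence $H_i(SC)\cong SH_i(W)$.

Finally, if $W$ is Weinstein, then $X$ is obtained from $\U$ by attaching cells of dimension at least $n$. For $n\ge3$, the map $\pi_2(\Sigma)\to\pi_2(X)$ is therefore onto. A sphere with $c=1$ would then give a sphere of Chern number $1$ in $\Sigma$.
\end{proof}

\subsection{Relation to Gromov--Witten invariants}

Orient the descending manifolds so that $TW^s\oplus TW^u$ is positively oriented. Let $\gw^\Sigma_A(\cdot,\cdot)$ be the two-point genus zero invariant of $\Sigma$. Let $\gw^{X,\Sigma}_B(\,\cdot\,;\cdot\,)$ be the genus zero relative invariant with a single point of contact, which carries the second constraint \cite{IP}. Both are normalized as intersection numbers of the evaluation map with the product of the constraints.

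\begin{lemma}\label{L:GW}
We have $n_B=\gw_B^{X,\Sigma}(\emptyset;[\mathrm{pt}])$. If $f_\Sigma$ is perfect, then
\[
n_A(q,p)=(-1)^{M(q)}\gw^\Sigma_A\big([W^s(q)],[W^u(p)]\big).
\]
If $f_W$ is perfect too, then
\[
n_B(x,p)=(-1)^{M(x)}\gw^{X,\Sigma}_B\big([W^s(x)];[W^u(p)]\big).
\]
\end{lemma}

\begin{proof}
When the Morse differentials vanish, the closures of these ascending and descending manifolds are cycles. The invariants count stable maps, or relative stable maps, through these cycles. The stable map underlying a relative one with a single contact point has connected preimage of $\Sigma$, since each component of the preimage has positive intersection number and must carry a contact point. By the argument after Definition \ref{D:counts}, the constrained moduli spaces consist exactly of the simple, transversally cut out spheres that we counted.

In our convention the diagonal of $Q_l\times Q_l$ represents the identity matrix, whereas its intersection number with $W^s(q)\times W^u(q)$ is $(-1)^{M(q)}$. The same reordering of factors gives the stated signs, since $M(p)\equiv M(q)\bmod 2$ in every non-zero count.
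\end{proof}

Theorem \ref{T:formula} and Lemma \ref{L:GW} prove Theorem \ref{T:main}. The sign $(-1)^{M(q)}$ is the one displayed in \cite[Theorem 9.1]{DL1}, and the sign $(-1)^{M(x)}$ can be absorbed in the generators $x$.

\part{Example: the complement of a conic}

\section{The coefficient of the augmentation term}\label{S:conic}

Let $X=\CP^2$ and let $\Sigma$ be a smooth conic, so that $\kappa=\frac12$ and $m=2$. Take $f_\Sigma$ with only a minimum $q$ and a maximum $p$. Take $f_W$ with a single minimum $e$, which represents the unit of $SH_*(W)$. Since $N$ has degree $4$, we have $d\check p=4\hat q$.

Let $\ell$ be the class of a line. In the following counts all constraints are cycles, so they can be computed with the standard complex structure.
\begin{itemize}
\item $n_{[\Sigma]}(p,q)=1$, from $\Sigma$ itself.
\item $n_\ell=1$, from the tangent line at a point of $\Sigma$.
\item $n_\ell(e,p)=2$, from the two tangent lines through a point of $W$.
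\item $n_{2\ell}(e,q)=1$, since the conics with fourfold contact at a given point of $\Sigma$ form a pencil.
\end{itemize}
Write $\mu$ for the coefficient of the augmentation term. Theorem \ref{T:formula} gives $\mu=4$, whereas the formula in \cite{DL1} gives $\mu=2$. The generators of even level span a direct summand of the complex, whose differentials into degrees $2$ and $4$ are
\begin{align*}
\partial\check p_2&=4\hat q_2+4e, & \partial\check p_4&=4\hat q_4+\mu\hat p_2,\\
\partial\check q_4&=\mu\hat q_2+4e, & \partial\check q_6&=\mu\hat q_4+4\hat p_2 .
\end{align*}

Suppose that $\mu=2$. The first column gives $4e=\partial(2\check q_4-\check p_2)$, so the unital ring $SH_*(W)$ is annihilated by $4$. The second column gives a summand of $SH_4(W)$ of order $12$, which is a contradiction.

With $\mu=4$, each column contributes $\Z\oplus\Z/4$, and the unit has infinite order. This confirms the correction described in Remark \ref{R:correction}.

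\end{document}
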